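\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\GS}{\mathcal{GS}}
\newcommand{\g}{\gamma}

\title{A short proof of the weak and strong convergence rates\\
of the stochastic approximation density estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mokkadem, Pelletier and Slaoui (2009) proved a central limit theorem and a
compact law of the iterated logarithm for the kernel density estimators
generated by a stochastic approximation algorithm. We give a short,
self-contained proof of both theorems under the original assumptions. It rests
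on one observation: each step of the algorithm contracts, up to a negligible
error, the distance between the log-Laplace transform of the normalized
estimator and a Gaussian one, measured on the growing window $|t|\le\ln n$.
No central limit theorem and no law of the iterated logarithm is quoted.
\end{abstract}

\noindent{\bf Key words and phrases:}\\
Recursive density estimation; Stochastic approximation; Laplace transform;
Law of the iterated logarithm.

\section{Introduction}

A recursive density estimator absorbs a new observation without returning to
the previous ones, which the kernel estimator of Rosenblatt (1956) cannot do.
Such estimators go back to Wolverton and Wagner (1969). Other weightings of the
observations were proposed by Deheuvels (1973) and Wegman and Davies (1979),
and general weights were treated by Hall and Patil (1994). Early laws of the
iterated logarithm in this setting are due to Wegman and Davies (1979) and
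Roussas (1992).

Mokkadem, Pelletier and Slaoui (2009), henceforth MPS, recovered all these
estimators from the scheme of Robbins and Monro (1951). Consider independent
observations $X_1,X_2,\ldots$ with a common density $f$ on $\R^d$, a kernel
$K$, a positive stepsize $(\g_n)$ and a positive bandwidth $(h_n)$. Starting
from a real number $f_0(x)$, their estimator is updated by
\begin{equation}\label{algo}
f_n(x)=(1-\g_n)f_{n-1}(x)+\g_nZ_n,\qquad
Z_n=h_n^{-d}K\left(\frac{x-X_n}{h_n}\right).
\end{equation}
The two theorems of MPS give the weak and the strong pointwise convergence
rates of $f_n$. To prove them, MPS solve \eqref{algo} and evaluate the
resulting weighted sums, moment by moment, with a technical lemma. The weak
rate then comes from Lyapounov's theorem. The strong rate comes from two
applications, with different normalizations, of the law of the iterated
logarithm for matrix-normalized sums of Mokkadem and Pelletier (2007). In the
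nondegenerate case one could appeal to Kolmogorov's (1929) law instead, but the
main work would still be done by a quoted theorem.

Our aim is a proof which is shorter and which includes that work. We keep
\eqref{algo} in recursive form. After centering and normalization it reads
$U_n=\rho_nU_{n-1}+\eta_n$, where $\rho_n$ is slightly less than one and
$\eta_n$ is small and independent of the past. For the appropriate constant
$\tau$, the quantity
$$D_n=\sup_{0<|t|\le\ln n}\left|\frac{\ln\E e^{tU_n}}{t^2}-\frac{\tau^2}{2}\right|$$
then satisfies $D_n\le\rho_n^2D_{n-1}+o(\g_n)$, because multiplication by
$\rho_n$ sends the window of step $n$ into that of step $n-1$. Thus $D_n\to0$.
Letting $t\to0$ gives the variance, fixed $t$ gives the central limit theorem,
and $t$ of order $\sqrt{\ln\sum_{k\le n}\g_k}$ gives both halves of the law of
the iterated logarithm. The value $\tau=0$ is allowed, so the regime in which
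the bias dominates needs no separate argument.

The closest earlier estimate is that of Slaoui (2013), who, following
Mokkadem, Pelletier and Thiam (2006), finds the limit of the log-Laplace
transform of $f_n$ on the moderate deviations scale. He expands the weighted
sum term by term and applies the lemma of MPS; the contraction of $D_n$
replaces this computation. The other ideas we use are classical.
Lemma~\ref{L1} is a form of the lemma of Chung (1954). Recursions on transforms
were used in stochastic approximation by Fabian (1968) and Renlund (2011), for
characteristic functions on a fixed interval, and by Frikha and Menozzi (2012)
for concentration bounds. For the iterated logarithm in stochastic
approximation, see Gaposhkin and Krasulina (1974). Our two families of blocks
follow the scheme of Kolmogorov (1929), and we reach each point of the limit
set through a local lower bound, as de Acosta (1983) does. Inequality
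\eqref{three} is Cram\'er's tilting argument (see Dembo and Zeitouni (1998),
Section~2.3) written without a change of measure.

Section~\ref{results} recalls the assumptions and the statements of MPS, and
Section~\ref{proofs} contains the proofs.

\section{Assumptions and main results}\label{results}

The stepsize and the bandwidth are regularly varying in the sense of Galambos
and Seneta (1973).

\begin{defi}
A deterministic positive sequence $(u_n)$ belongs to $\GS(\beta)$, where
$\beta\in\R$, if $u_{n-1}/u_n=1-\beta/n+o(1/n)$.
\end{defi}

We fix $x\in\R^d$ and work under the hypotheses of MPS.
\begin{description}
\item[(A1)] The kernel $K$ is bounded and continuous, with
$\int_{\R^d}K(z)dz=1$. For each $j$, $\int_\R z_jK(z)dz_j=0$ and
$\int_{\R^d}z_j^2|K(z)|dz<\infty$.
\item[(A2)] $i)$ $(\g_n)\in\GS(-\alpha)$, where $1/2<\alpha\le1$.\\
$ii)$ $(h_n)\in\GS(-a)$, where $0<a<\alpha/d$.\\
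$iii)$ $(n\g_n)$ has a limit, possibly infinite, larger than
$\min\{2a,(1-ad)/2\}$.
\item[(A3)] The density $f$ is bounded and twice differentiable. Its second
partial derivatives $f^{(2)}_{ij}$ are bounded, and continuous at $x$.
\end{description}
The results are expressed in terms of
$$\xi=\lim_{n\to\infty}\frac1{n\g_n},\qquad s_n=\sum_{k=1}^n\g_k,\qquad
\sigma_n=\sqrt{\g_nh_n^{-d}},\qquad \ell_n=\sqrt{2\ln s_n}$$
(with $\ell_n=1$ as long as $s_n\le1$), and of the constants
\begin{align*}
b&=\frac12\sum_{j=1}^df^{(2)}_{jj}(x)\int_{\R^d}z_j^2K(z)dz,
& B&=\frac{b}{1-2a\xi},\\
\nu&=f(x)\int_{\R^d}K^2(z)dz,
& V&=\frac{\nu}{2-(1-ad)\xi}.
\end{align*}
The proofs show that the denominators are positive wherever $B$ and $V$ are
used, with the convention that $\sqrt c\,B=0$ when $c=0$.

\subsection{Bias and variance}

We begin with Proposition~1 of MPS, which our argument gives along the way.

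\begin{prop}[Bias and variance]\label{P}
Suppose (A1)--(A3).
\begin{enumerate}
\item The bias $\E f_n(x)-f(x)$ is $(B+o(1))h_n^2$ if $a\le\alpha/(d+4)$, and
$o(\sigma_n)$ otherwise.
\item The variance of $f_n(x)$ is $(V+o(1))\sigma_n^2$ if $a\ge\alpha/(d+4)$,
and $o(h_n^4)$ otherwise.
\item If $\lim n\g_n>\max\{2a,(1-ad)/2\}$, the expansions with $B$ and with
$V$ are both valid.
\end{enumerate}
\end{prop}

\subsection{Weak pointwise convergence rate}

The next statement is Theorem~1 of MPS, without their restriction $f(x)>0$.

\begin{theor}[Weak rate]\label{T1}
Suppose (A1)--(A3).
\begin{enumerate}
\item If $\g_n^{-1}h_n^{d+4}\to c\in[0,\infty[$, then $(f_n(x)-f(x))/\sigma_n$
converges in distribution to $\mathcal N(\sqrt c\,B,V)$.
\item If $\g_n^{-1}h_n^{d+4}\to\infty$, then $(f_n(x)-f(x))/h_n^2$ converges
in probability to $B$.
\end{enumerate}
\end{theor}

\subsection{Strong pointwise convergence rate}

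The almost sure counterpart is Theorem~2 of MPS.

\begin{theor}[Strong rate]\label{T2}
Suppose (A1)--(A3).
\begin{enumerate}
\item If $\g_n^{-1}h_n^{d+4}/\ln s_n\to c_1\in[0,\infty[$, then almost surely
the sequence $\big((f_n(x)-f(x))/(\sigma_n\ell_n)\big)$ is bounded and its set
of limit points is
$$\left[\sqrt{c_1/2}\,B-\sqrt V,\ \sqrt{c_1/2}\,B+\sqrt V\right].$$
\item If $\g_n^{-1}h_n^{d+4}/\ln s_n\to\infty$, then $(f_n(x)-f(x))/h_n^2$
converges almost surely to $B$.
\end{enumerate}
\end{theor}

\section{Proofs}\label{proofs}

Assumptions (A1)--(A3) are in force, and we put $q=(\alpha-ad)/2>0$. Taking
logarithms in the definition shows that a sequence in $\GS(\beta)$ is
$n^{\beta+o(1)}$, and that $(h_n^2)\in\GS(-2a)$ and $(\sigma_n)\in\GS(-q)$.
Since $\xi$ is finite, $1/n=\xi\g_n+o(\g_n)$ and $s_n\to\infty$. Since
$\g_n\to0$, we have $s_n\le n$ for large $n$, and so $\ell_n=n^{o(1)}$.
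Finally, $\xi>0$ forces $\alpha=1$. Hence $2q\xi=(1-ad)\xi$, and (A2)$iii)$
says that
\begin{equation}\label{min}
\xi\min\{2a,q\}<1.
\end{equation}

We treat all normalizations at once. For $\lambda>0$, call a deterministic
positive sequence $(r_n)$ a \emph{$\lambda$-scale} if
\begin{equation}\label{rho}
\rho_n:=(1-\g_n)\frac{r_{n-1}}{r_n}=1-\lambda\g_n+o(\g_n).
\end{equation}
A sequence in $\GS(-\beta)$ satisfies \eqref{rho} with $\lambda=1-\beta\xi$.
Moreover $\ell_{n-1}/\ell_n=1+o(\g_n)$, because
$0\le\ln s_n-\ln s_{n-1}\le\g_n/s_{n-1}$. With \eqref{min}, this gives:
\begin{description}
\item[(S1)] If $q\le2a$, then $(\sigma_n)$ and $(\sigma_n\ell_n)$ are
$(1-q\xi)$-scales.
\item[(S2)] If $2a\le q$, then $(h_n^2)$ and $(h_n^2/\ell_n)$ are
$(1-2a\xi)$-scales.
\end{description}

\begin{lemma}\label{L1}
Let $\lambda>0$. If the real numbers $D_n\ge0$ satisfy
$D_n\le(1-\lambda\g_n+o(\g_n))D_{n-1}+o(\g_n)$, then $D_n\to0$.
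\end{lemma}

\begin{lemma}\label{L2}
Let $(r_n)$ be a $\lambda$-scale and $\kappa\in[0,\infty[$.
\begin{enumerate}
\item If $h_n^2/r_n\to\kappa$, then $(\E f_n(x)-f(x))/r_n\to\kappa b/\lambda$.
\item If $\sigma_n/r_n\to\kappa$, define
$$U_n=\frac{f_n(x)-\E f_n(x)}{r_n},\qquad \Lambda_n(t)=\ln\E e^{tU_n},\qquad
\tau=\kappa\sqrt{\frac{\nu}{2\lambda}}.$$
Then
\begin{equation}\label{key}
D_n:=\sup_{0<|t|\le\ln n}\left|\frac{\Lambda_n(t)}{t^2}-\frac{\tau^2}2\right|
\longrightarrow0.
\end{equation}
In particular, $\Var U_n\to\tau^2$ and $U_n\to\mathcal N(0,\tau^2)$ in
distribution.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L3}
In the setting of Part 2 of Lemma~\ref{L2}, the sequence $(U_n/\ell_n)$ is
almost surely bounded, with limit set $[-\tau,\tau]$.
\end{lemma}

Besides the Borel--Cantelli lemmas, we use two textbook facts. The first is the
continuity theorem of Curtiss (1942): if $\E e^{tU_n}\to\E e^{tU}<\infty$ for
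all real $t$, then $U_n\to U$ in distribution. The second is Doob's inequality:
$\P(\max_{k\le n}M_k\ge u)\le\E M_n/u$ for a nonnegative submartingale $(M_k)$
and $u>0$.

The lemmas are proved in Sections~\ref{sec12} and~\ref{sec3}. The main results
follow in Sections~\ref{secT1} and~\ref{secT2}, where it only remains to choose
$(r_n)$.

\subsection{Proof of Lemmas~\ref{L1} and~\ref{L2}}\label{sec12}

\paragraph{Lemma~\ref{L1}.}
Let $\varepsilon>0$. For large $n$ we have
$D_n\le(1-\lambda\g_n/2)D_{n-1}+\varepsilon\lambda\g_n/2$, and therefore
$(D_n-\varepsilon)^+\le(1-\lambda\g_n/2)(D_{n-1}-\varepsilon)^+$. Since
$\sum\g_n=\infty$, it follows that $(D_n-\varepsilon)^+\to0$.

\paragraph{Lemma~\ref{L2}, Part 1.}
By (A1), $(1+\|z\|^2)K(z)$ is integrable, and Fubini's theorem gives
$\int z_jK(z)dz=0$ and $\int z_iz_jK(z)dz=0$ for $i\ne j$. By Taylor's formula
and (A3), $h^{-2}[f(x-hz)-f(x)+hz\cdot\nabla f(x)]$ is bounded by a constant
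times $\|z\|^2$, and tends to $\frac12\sum_{i,j}z_iz_jf^{(2)}_{ij}(x)$ as
$h\to0$. Dominated convergence thus yields
\begin{equation}\label{bias}
\E Z_n-f(x)=\int_{\R^d}K(z)[f(x-h_nz)-f(x)]dz=(b+o(1))h_n^2.
\end{equation}
By \eqref{algo}, the normalized bias $e_n=(\E f_n(x)-f(x))/r_n$ then satisfies
$e_n=\rho_ne_{n-1}+\g_n(\kappa b+o(1))$. In view of \eqref{rho}, this means
that
$$e_n-\kappa b/\lambda=\rho_n(e_{n-1}-\kappa b/\lambda)+o(\g_n),$$
and Lemma~\ref{L1} applies to $|e_n-\kappa b/\lambda|$.

\paragraph{Lemma~\ref{L2}, Part 2.}
Centering \eqref{algo} gives
\begin{equation}\label{rec}
U_n=\rho_nU_{n-1}+\eta_n,\qquad \eta_n=\g_n(Z_n-\E Z_n)/r_n,
\end{equation}
where $\eta_n$ is a centered function of $X_n$. By dominated convergence,
$$h_n^d\Var Z_n=\int_{\R^d}K^2(z)f(x-h_nz)dz-h_n^d(\E Z_n)^2\longrightarrow\nu.$$
Since $\sigma_n/r_n\to\kappa$ and $\kappa^2\nu=2\lambda\tau^2$, we obtain
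$$|\eta_n|\le2\|K\|_\infty\frac{\sigma_n^2}{r_n}=O(\sigma_n),\qquad
\E\eta_n^2=\g_n\frac{\sigma_n^2}{r_n^2}\,h_n^d\Var Z_n
=(1-\rho_n^2)\tau^2+o(\g_n).$$
As $\sigma_n\ln n\to0$, the variable $t\eta_n$ tends to zero uniformly over
the sample space and over $|t|\le\ln n$. Expanding the exponential to second
order, and then the logarithm, we get, uniformly over $0<|t|\le\ln n$,
$$\frac{\ln\E e^{t\eta_n}}{t^2}=(1+o(1))\frac{\E\eta_n^2}2
=(1-\rho_n^2)\frac{\tau^2}2+o(\g_n).$$
By independence, $\Lambda_n(t)=\Lambda_{n-1}(\rho_nt)+\ln\E e^{t\eta_n}$.
Hence, with the same uniformity,
$$\frac{\Lambda_n(t)}{t^2}-\frac{\tau^2}2
=\rho_n^2\left[\frac{\Lambda_{n-1}(\rho_nt)}{(\rho_nt)^2}-\frac{\tau^2}2\right]
+o(\g_n).$$
Now $\ln(n-1)/\ln n=1-o(1/n)=1-o(\g_n)$, so \eqref{rho} gives
$0<\rho_n\ln n\le\ln(n-1)$ for large $n$. Taking suprema, we find
$$D_n\le\rho_n^2D_{n-1}+o(\g_n).$$
Each $U_n$ is bounded and centered, so $\Lambda_n(t)/t^2\to\frac12\Var U_n$ as
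$t\to0$. It follows that $D_n$ is finite and that
$|\Var U_n-\tau^2|\le2D_n$. Lemma~\ref{L1} now proves \eqref{key} and the
convergence of the variance. The convergence in distribution follows from
\eqref{key} by the continuity theorem.

\subsection{Proof of Lemma~\ref{L3}}\label{sec3}

For $m\le n$, put $\rho_{m,n}=\rho_{m+1}\cdots\rho_n$, with $\rho_{n,n}=1$. By
\eqref{rec}, $U_n-\rho_{m,n}U_m$ is a centered function of
$X_{m+1},\ldots,X_n$. By \eqref{rho}, for $m$ large enough,
\begin{equation}\label{memory}
e^{-2\lambda(s_n-s_m)}\le\rho_{m,n}\le e^{-\lambda(s_n-s_m)/2}.
\end{equation}
Let $N(u)$ be the first $n$ such that $s_n\ge u$. Since $\g_n\to0$, we have
$s_{N(u)}=u+o(1)$ as $u\to\infty$, and $N(u)\ge u$ for large $u$. For large
$j$, we set
$$n_j=N(j/\ln j),\qquad m_j=N(j\ln j),\qquad t_j=\sqrt{2\ln j}.$$
Both $\ln n_j$ and $\ln m_j$ are at least $(1+o(1))\ln j$. Thus \eqref{key}
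applies at these times to arguments of order $t_j$.

\paragraph{Upper bound.}
Let $I_j=\{n_{j-1},\ldots,n_j\}$. Since $s_{n_j}-s_{n_{j-1}}\to0$, we have
$\rho_{n,n_j}\to1$ by \eqref{memory}, and also $\ell_n/t_j\to1$, both uniformly
over $n\in I_j$. The sequence $(\rho_{n,n_j}U_n)_{n\in I_j}$ is a martingale
with last term $U_{n_j}$. For $y>\tau$, Doob's inequality applied to the
submartingales $\exp(\pm t_j\rho_{n,n_j}U_n/y)$ gives, with \eqref{key},
$$\P\left(\max_{n\in I_j}\rho_{n,n_j}|U_n|\ge yt_j\right)
\le e^{-t_j^2}\left(e^{\Lambda_{n_j}(t_j/y)}+e^{\Lambda_{n_j}(-t_j/y)}\right)
=j^{-2+\tau^2/y^2+o(1)}.$$
These bounds are summable, and the blocks $I_j$ cover all large integers.
Applying the Borel--Cantelli lemma and letting $y$ decrease to $\tau$, we get
\begin{equation}\label{upper}
\limsup_{n\to\infty}|U_n|/\ell_n\le\tau\qquad\text{a.s.}
\end{equation}
This proves the lemma when $\tau=0$.

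\paragraph{Every point is a limit point.}
Let $\tau>0$. Replacing $r_n$ by $\tau r_n$, we may assume that $\tau=1$.
Since $s_{m_j}-s_{m_{j-1}}\to\infty$, \eqref{memory} shows that
$\varepsilon_j:=\rho_{m_{j-1},m_j}\to0$. The variables
$$Y_j=(U_{m_j}-\varepsilon_jU_{m_{j-1}})/t_j$$
depend on disjoint groups of observations, so they are independent. By
\eqref{upper} and $\ell_{m_j}/t_j\to1$, we have $U_{m_j}/\ell_{m_j}-Y_j\to0$
almost surely. It is therefore enough to show that, almost surely, every point
of $[-1,1]$ is a limit point of $(Y_j)$.

Since $Y_j$ is independent of $U_{m_{j-1}}$, \eqref{key} gives, for each real
$\theta$,
\begin{equation}\label{power}
\E\,j^{2\theta Y_j}
=\exp\left(\Lambda_{m_j}(\theta t_j)
-\Lambda_{m_{j-1}}(\theta\varepsilon_jt_j)\right)=j^{\theta^2+o(1)}.
\end{equation}
Take $y\in\,]-1,1[$ and $\delta>0$ with $y^2+2\delta<1$, and let
$A_j=\{|Y_j-y|<\delta\}$. Then
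\begin{equation}\label{three}
j^{2yY_j}\le j^{2y^2+2\delta}\,\mathbf 1_{A_j}
+j^{2yY_j+2\delta(Y_j-y-\delta)}+j^{2yY_j-2\delta(Y_j-y+\delta)}.
\end{equation}
Indeed, the left-hand side is at most the first term on $A_j$, the second on
$\{Y_j\ge y+\delta\}$, and the third on $\{Y_j\le y-\delta\}$. We take
expectations, using \eqref{power} with $\theta=y$ and $\theta=y\pm\delta$.
Since $(y\pm\delta)^2\mp2\delta(y\pm\delta)=y^2-\delta^2$, the result is
$$j^{y^2+o(1)}\le j^{2y^2+2\delta}\,\P(A_j)+j^{y^2-\delta^2+o(1)}.$$
Hence $\P(A_j)\ge j^{-y^2-2\delta+o(1)}$, and $\sum\P(A_j)=\infty$. By the
second Borel--Cantelli lemma, infinitely many $A_j$ occur almost surely. This
holds simultaneously for all admissible rational $y$ and $\delta$. A limit set
being closed, the lemma follows.

\subsection{Proof of Proposition~\ref{P} and Theorem~\ref{T1}}\label{secT1}

We have
\begin{equation}\label{ratio}
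\sqrt{\g_n^{-1}h_n^{d+4}}=h_n^2/\sigma_n=n^{q-2a+o(1)}.
\end{equation}
Note also that $2a\le q$ is equivalent to $a\le\alpha/(d+4)$, that
$B=b/(1-2a\xi)$, and that $V=\nu/(2(1-q\xi))$.

Proposition~\ref{P} is thus Lemma~\ref{L2} with $r_n=h_n^2$ or $r_n=\sigma_n$.
The constant $\kappa$ equals $1$ for the two expansions and, by \eqref{ratio},
equals $0$ for the two negligible terms. In Parts 1 and 2 the sequence used is
a scale by (S1) or (S2). In Part 3 both sequences are scales, since $2a\xi<1$
and $q\xi<1$.

In Part 1 of Theorem~\ref{T1}, $h_n^2/\sigma_n\to\sqrt c$. By \eqref{ratio},
$q\le2a$, with equality if $c>0$. By (S1), Lemma~\ref{L2} applies with
$r_n=\sigma_n$: the normalized bias tends to $\sqrt c\,B$, and
$U_n\to\mathcal N(0,V)$ in distribution.

In Part 2, $\sigma_n/h_n^2\to0$, so $2a\le q$. By (S2), Lemma~\ref{L2} applies
with $r_n=h_n^2$: the normalized bias tends to $B$, and $\Var U_n\to0$.

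\subsection{Proof of Theorem~\ref{T2}}\label{secT2}

In Part 1, $h_n^2/(\sigma_n\ell_n)\to\sqrt{c_1/2}$. As $\ell_n=n^{o(1)}$,
\eqref{ratio} again gives $q\le2a$, with equality if $c_1>0$, and (S1) is
available. Part 1 of Lemma~\ref{L2}, with $r_n=\sigma_n\ell_n$, shows that
$(\E f_n(x)-f(x))/(\sigma_n\ell_n)\to\sqrt{c_1/2}\,B$. Lemma~\ref{L3}, with
$r_n=\sigma_n$, shows that $(f_n(x)-\E f_n(x))/(\sigma_n\ell_n)$ is almost
surely bounded, with limit set $[-\sqrt V,\sqrt V]$. Adding the two terms gives
the result.

In Part 2, $\sigma_n\ell_n/h_n^2\to0$, so $2a\le q$ and (S2) is available.
Part 1 of Lemma~\ref{L2}, with $r_n=h_n^2$, shows that
$(\E f_n(x)-f(x))/h_n^2\to B$. Lemma~\ref{L3}, with $r_n=h_n^2/\ell_n$ and thus
$\tau=0$, shows that $(f_n(x)-\E f_n(x))/h_n^2\to0$ almost surely. This
completes the proof.

\begin{thebibliography}{99}

\bibitem{chung} Chung, K.L. (1954), On a stochastic approximation method,
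{\em Ann. Math. Statist.} {\bf 25}, 463--483.

\bibitem{curtiss} Curtiss, J.H. (1942), A note on the theory of moment
generating functions, {\em Ann. Math. Statist.} {\bf 13}, 430--433.

\bibitem{acosta} de Acosta, A. (1983), A new proof of the Hartman--Wintner law
of the iterated logarithm, {\em Ann. Probab.} {\bf 11}, 270--276.

\bibitem{deheuvels} Deheuvels, P. (1973), Sur l'estimation s\'equentielle de la
densit\'e, {\em C. R. Acad. Sci. Paris S\'er. A-B} {\bf 276}, 1119--1121.

\bibitem{dz} Dembo, A. and Zeitouni, O. (1998), {\em Large Deviations
Techniques and Applications}, 2nd ed., Springer, New York.

\bibitem{fabian} Fabian, V. (1968), On asymptotic normality in stochastic
approximation, {\em Ann. Math. Statist.} {\bf 39}, 1327--1332.

\bibitem{fm} Frikha, N. and Menozzi, S. (2012), Concentration bounds for
stochastic approximations, {\em Electron. Commun. Probab.} {\bf 17}, no.~47.

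\bibitem{gs} Galambos, J. and Seneta, E. (1973), Regularly varying sequences,
{\em Proc. Amer. Math. Soc.} {\bf 41}, 110--116.

\bibitem{gk} Gaposhkin, V.F. and Krasulina, T.P. (1974), On the law of the
iterated logarithm for stochastic approximation processes,
{\em Teor. Veroyatnost. i Primenen.} {\bf 19}, 879--886.

\bibitem{hp} Hall, P. and Patil, P. (1994), On the efficiency of on-line
density estimators, {\em IEEE Trans. Inform. Theory} {\bf 40}, 1504--1512.

\bibitem{kolmogorov} Kolmogorov, A.N. (1929), \"Uber das Gesetz des iterierten
Logarithmus, {\em Math. Ann.} {\bf 101}, 126--135.

\bibitem{mp} Mokkadem, A. and Pelletier, M. (2007), Compact law of the iterated
logarithm for matrix-normalized sums of random vectors,
{\em Teor. Veroyatnost. i Primenen.} {\bf 52}, 752--767.

\bibitem{mps} Mokkadem, A., Pelletier, M. and Slaoui, Y. (2009), The stochastic
approximation method for the estimation of a multivariate probability density,
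{\em J. Statist. Plann. Inference} {\bf 139}, 2459--2478; arXiv:0807.2960.

\bibitem{mpt} Mokkadem, A., Pelletier, M. and Thiam, B. (2006), Large and
moderate deviations principles for recursive kernel estimators of a
multivariate density and its partial derivatives, arXiv:math/0601429.

\bibitem{renlund} Renlund, H. (2011), Limit theorems for stochastic
approximation algorithms, arXiv:1102.4741.

\bibitem{rm} Robbins, H. and Monro, S. (1951), A stochastic approximation
method, {\em Ann. Math. Statist.} {\bf 22}, 400--407.

\bibitem{rosenblatt} Rosenblatt, M. (1956), Remarks on some nonparametric
estimates of a density function, {\em Ann. Math. Statist.} {\bf 27}, 832--837.

\bibitem{roussas} Roussas, G. (1992), Exact rates of almost sure convergence of
a recursive kernel estimate of a probability density function: Application to
regression and hazard rate estimation, {\em J. Nonparametr. Statist.},
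171--195.

\bibitem{slaoui} Slaoui, Y. (2013), Large and moderate deviation principles for
recursive kernel density estimators defined by stochastic approximation method,
arXiv:1301.6392.

\bibitem{wd} Wegman, E.J. and Davies, H.I. (1979), Remarks on some recursive
estimators of a probability density, {\em Ann. Statist.} {\bf 7}, 316--327.

\bibitem{ww} Wolverton, C.T. and Wagner, T.J. (1969), Asymptotically optimal
discriminant functions for pattern classification,
{\em IEEE Trans. Inform. Theory} {\bf 15}, 258--265.

\end{thebibliography}
\end{document}
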